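\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\hh}{\widehat{\mathfrak h}}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Explicit bases for admissible modules]{Explicit bases for admissible modules of affine vertex algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a basis of every simple highest weight module of the simple affine vertex algebra $V_k(\g)$ at a principal admissible level, for any simple Lie algebra $\g$ and any nilpotent orbit. In the simply laced types this covers all admissible levels. The basis vectors are given by one closed formula, an iterated residue with rational coefficients. They are indexed by monomials in the nonintegral roots together with the crystal of an integrable module. Twisted localization then gives bases of all simple relaxed highest weight modules with finite weight multiplicities at these levels.
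\end{abstract}

\subjclass[2020]{Primary 17B10, 17B67, 17B69}
\keywords{Affine vertex algebra, admissible module, weight function, twisted localization}

\maketitle

\section{Introduction}

Admissible representations of an affine Kac--Moody algebra $\gh$ were introduced by Kac and Wakimoto, who found their characters \cite{KW88}. Arakawa determined which of them are modules over the simple affine vertex algebra $V_k(\g)$ \cite{Ara16}. The simple relaxed highest weight modules with finite weight multiplicities can be classified from this list \cite{KR22}. These results give the dimensions of the weight spaces, but they do not provide vectors that form a basis.

In type $A$ bases come from Gelfand--Tsetlin theory. Tableau realizations of top components were obtained in \cite{AFR17} and \cite{FRZ19}. Futorny, Hern\'andez Morales and Ramirez treated the minimal nilpotent orbit \cite{FHR20}, and further orbits appear in \cite{FHK23}. Recently Bershtein, Mukhin, Rybnikov and Trufanov \cite{BMRT26} constructed bases of periodic patterns in the entire admissible highest weight modules of $\widehat{\mathfrak{gl}}_n$. Their method rests on the evaluation homomorphism of the affine Yangian of type $A$. For $\mathfrak{sp}_{2n}$ there are tableau bases of the bounded modules \cite{FGRZ24}. To our knowledge the literature contains no basis of the admissible modules of nonintegral level for general $\g$.

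The purpose of this paper is to give such a basis by a construction that does not depend on the type. Let $\n\subset\gh$ be the subalgebra generated by the Chevalley generators $f_0,\dots,f_\ell$. Normalize the invariant form so that short real roots have square length $2$. For a word $f_{i_1}\cdots f_{i_m}$ put
\begin{equation}\label{eq:omega}
\Phi=\prod_{\{a,b\}}(t_a-t_b)^{(\alpha_{i_a},\alpha_{i_b})},\qquad
\omega=\sum_{s\in S_m}\frac{f_{i_{s(1)}}\cdots f_{i_{s(m)}}}{(t_{s(1)}-t_{s(2)})\cdots(t_{s(m-1)}-t_{s(m)})\,t_{s(m)}},
\end{equation}
where each pair of distinct indices is written so that $i_a\le i_b$. With $N=3m+3$ and an arbitrary weight $\lambda$, set
\begin{equation}\label{eq:Psi}
\Psi_\lambda(f_{i_1}\cdots f_{i_m})=\bigl[t_1^{-1}\cdots t_m^{-1}\bigr]\ \Phi\,\omega\prod_{a=1}^m t_a^{N}(1-t_a^{-1})^{(\lambda,\alpha_{i_a})+N}\ \in\ U(\n).
\end{equation}
The bracket denotes a coefficient of the Laurent expansion in the region $|t_1|>\dots>|t_m|>1$. This is a finite sum, and we show that it defines a linear operator on $U(\n)$.

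Suppose that $k$ is \emph{principal admissible}, that is,
$$k+h^\vee=p/q,\qquad p\ge h^\vee,\quad q\ge1,\quad (p,q)=(q,r^\vee)=1,$$
where $r^\vee$ is the lacing number of $\g$. In types $A$, $D$, $E$ every admissible level is principal. Let $L(\lambda)$ be a simple highest weight $V_k(\g)$-module. The integral roots of $\lambda$ determine a subalgebra $\gh_\lambda\simeq\gh$ and an integrable $\gh_\lambda$-module $V_\lambda$ of level $p-h^\vee$. Put $\n_\lambda=\n\cap\gh_\lambda$. Our main result is the following (cf. Theorem \ref{Th:main}).

\begin{Th}\label{intro-main}
The map $F\mapsto\Psi_\lambda(F)v_\lambda$ induces an isomorphism of graded vector spaces
$$U(\n)\otimes_{U(\n_\lambda)}V_\lambda\ \longrightarrow\ L(\lambda).$$
Hence $L(\lambda)$ has the basis $\{\Psi_\lambda(ub)v_\lambda\}$, where $u$ runs over the ordered monomials in the nonintegral root vectors of $\n$ and $b$ runs over the canonical basis of $V_\lambda$.
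\end{Th}

The equality of the two characters is the Kac--Wakimoto formula, which we use. The new statement is that the explicit map \eqref{eq:Psi} realizes it. For instance, if $p=h^\vee$, we obtain a basis of $V_k(\g)$ indexed by partitions in $\dim\g$ colours with no part divisible by $q$. Restriction to the top components gives bases of admissible $\g$-modules in all nilpotent orbits (Corollary \ref{Co:top}). Theorem \ref{Th:relaxed} extends the construction to all simple relaxed highest weight modules with finite weight multiplicities.

The proof rests on our second result, Theorem \ref{Th:det}: on each weight space $\det\Psi_\lambda$ is a nonzero constant times an explicit product of linear functions of $\lambda$. Every factor is accounted for by a subspace of $U(\n)$ that \emph{does not depend on $\lambda$}. For a real root $\gamma$ these subspaces are the left ideals $U(\n)f_\gamma^a$. This allows us to pass from generic points of hyperplanes to an admissible weight, where many hyperplanes meet. The divisibility is proved in Section \ref{Sec:residue}, the determinant is computed in Section \ref{Sec:det}, and the bases are obtained in Section \ref{Sec:bases}.

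The function $\omega$ is the weight function of Schechtman and Varchenko \cite{SV91}, and \eqref{eq:Psi} is a component of one of their solutions of the Knizhnik--Zamolodchikov (KZ) equations, at coupling constant $1$. The comparison of loops with arcs in Section \ref{Sec:residue} follows a method of \cite{FW91} and \cite{Var95}. Iterated residues at integral coupling were used in \cite{FV07}. Determinant formulas for solutions of the KZ equations are given in \cite{FMTV00} and, in type $A$, in \cite{MV02}.

Two things are not achieved here. We do not treat the admissible levels of non simply laced type whose denominator is divisible by $r^\vee$. Also, in contrast with the tableau realizations, we have closed formulas for the basis vectors but not for the matrices of the generators in this basis.

\section{Preliminaries}

\subsection{Affine Lie algebras}
Let $\gh=\g[z,z^{-1}]\oplus\CC K\oplus\CC d$, with Cartan subalgebra $\hh$, root system $\widehat\Delta$, root lattice $\widehat Q$, simple roots $\alpha_0,\dots,\alpha_\ell$, minimal imaginary root $\delta$ and Weyl vector $\rho$. In our normalization the numbers $(\alpha_i,\alpha_j)$ are integers not less than $-3$, and $r_\gamma:=(\gamma,\gamma)/2\in\{0,1,2,3\}$ for every root $\gamma$. Fix $\xi\in\hh^*$ with $(\xi,\alpha_i)=1$ for all $i$, so that $(\xi,\beta)=\hgt\beta$.

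Write $U=U(\n)$, let $U_\nu$ be its subspace of weight $-\nu$, and put $P(\nu)=\dim U_\nu$. For a positive real root $\gamma$, let $f_\gamma\in\n$ be a root vector of weight $-\gamma$. The algebra $U$ is the quotient of the free algebra $\widetilde U$ on $f_0,\dots,f_\ell$ by the Serre relations. We denote by $M(\lambda)$ the Verma module, by $L(\lambda)$ its simple quotient, and by $v_\lambda$ their highest weight vectors. For $\beta\in\widehat Q_+$ set
$$c_\beta(\lambda)=\tfrac12(\beta,\beta)-(\lambda+\rho,\beta).$$
If $\beta=\alpha_{i_1}+\dots+\alpha_{i_m}$, then $c_\beta(0)=\sum_{a<b}(\alpha_{i_a},\alpha_{i_b})$ is the degree of $\Phi$.

By \cite{KK79}, $M(\lambda)$ is simple unless $(\lambda+\rho,\gamma)=ar_\gamma$ for some positive root $\gamma$ and some integer $a\ge1$. We also use Freudenthal's formula \cite[Chapter 11]{Kac90} in the form
\begin{equation}\label{eq:Fr}
-c_\nu(\eta)P(\nu)=\sum_{\gamma>0}\sum_{a\ge1}\mult(\gamma)\,(\eta-\nu+a\gamma,\gamma)\,P(\nu-a\gamma).
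\end{equation}
For large dominant integral $\eta$ this is the formula for $L(\eta)$. Both sides are affine functions of $\eta$, so it holds for all $\eta\in\hh^*$.

\subsection{Admissible modules}\label{Sub:adm}
Let $k$ be principal admissible. By \cite[Main Theorem]{Ara16}, $L(\lambda)$ is a $V_k(\g)$-module if and only if $\lambda$ belongs to the set $Pr_k$ of principal admissible weights of level $k$. Such a weight satisfies $\langle\lambda+\rho,\gamma^\vee\rangle\notin\Z_{\le0}$ for all positive real roots $\gamma$. Moreover, $\lambda+\rho=y(\lambda^0+\rho)$, where $y$ lies in the extended affine Weyl group and $\lambda^0$ has level $k$ and is integral for $\g$ \cite{KW08}.

Put $\Delta_\lambda=\{\gamma\in\widehat\Delta\mid(\lambda,\gamma)\in\Z\}$. We have $(\lambda+\rho,\delta)=r^\vee p/q$ and $(q,r^\vee p)=1$. Hence $\Delta_\lambda$ is the image under $y$ of the root system of $\g[z^q,z^{-q}]\oplus\CC K\oplus\CC d$, and a real root $\gamma$ lies in $\Delta_\lambda$ if and only if
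$$m_\gamma:=\langle\lambda+\rho,\gamma^\vee\rangle\in\Z.$$
We call the elements of $\Delta_\lambda$ \emph{integral}. Note that
\begin{equation}\label{eq:dom}
(\lambda+\rho,\gamma)\notin\Z_{\le0}\quad\text{for every positive root $\gamma$, real or imaginary.}
\end{equation}

The subalgebra $\gh_\lambda=\hh\oplus\bigoplus_{\gamma\in\Delta_\lambda}\gh_\gamma$ is isomorphic to $\gh$. Let $\beta_0,\dots,\beta_\ell$ be its simple roots, $\rho_\lambda$ its Weyl vector and $W_\lambda$ its Weyl group. Let $V_\lambda$ be the integrable simple $\gh_\lambda$-module of highest weight $\lambda+\rho-\rho_\lambda$. Then
$$U\otimes_{U(\n_\lambda)}V_\lambda=U/J,\qquad J=\sum_{i=0}^\ell Uf_{\beta_i}^{m_{\beta_i}}.$$

\begin{Lem}\label{Lem:J}
Let $\lambda\in Pr_k$.
\begin{enumerate}[a)]
\item $f_\gamma^{m_\gamma}\in J$ for every positive real root $\gamma\in\Delta_\lambda$.
\item $\dim (U/J)_\nu=\dim L(\lambda)_{\lambda-\nu}$ for all $\nu$.
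\end{enumerate}
\end{Lem}

\begin{proof}
Part a) holds because $V_\lambda$ is integrable and $\langle\lambda+\rho-\rho_\lambda,\gamma^\vee\rangle<m_\gamma$. For b), apply the Weyl--Kac formula to $V_\lambda$ and the Kac--Wakimoto formula \cite{KW88} to $L(\lambda)$. Both dimensions equal $\sum_{w\in W_\lambda}\det(w)P(\nu+w(\lambda+\rho)-\lambda-\rho)$.
\end{proof}

\subsection{Weight functions}
In \eqref{eq:omega} we call $i_a$ the \emph{colour} of the variable $t_a$. The functions $\Phi$ and $\omega$ depend only on the set of coloured variables and not on its numbering. For a subset $B$ of the variables, let $\omega_B$ be the function $\omega$ formed from $B$, with $\omega_\emptyset=1$. The \emph{weight} of $B$ is $\sum_{b\in B}\alpha_{i_b}$. Let $\chi:U\to\CC$ be the homomorphism with $\chi(f_i)=1$ for all $i$. The next two facts are well known.

\begin{Lem}\label{Lem:omega}
\begin{enumerate}[a)]
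\item $\chi(\omega)=(t_1\cdots t_m)^{-1}$.
\item Suppose that $B\neq\emptyset$ and the weight of $B$ is not a root. Substitute $t_b=s+\tau u_b$ for $b\in B$. Then $\omega=O(\tau^{2-|B|})$ as $\tau\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}
a) Insert a new variable $t$ into an ordering in all possible places. The resulting factors $\frac1{t-t_{s(1)}}$, $\frac1{t-t_{s(a+1)}}-\frac1{t-t_{s(a)}}$ and $\frac1t-\frac1{t-t_{s(m)}}$ add up to $1/t$.

b) A term of $\omega$ has a pole of order $|B|-1$ if the elements of $B$ are consecutive in it, and of smaller order otherwise. Hence the coefficient of $\tau^{1-|B|}$ is a sum of products that contain the factor
$$\sum\frac{x_{b_1}\cdots x_{b_n}}{(u_{b_1}-u_{b_2})\cdots(u_{b_{n-1}}-u_{b_n})},\qquad x_b=f_{i_b},$$
where the sum is over the orderings of $B$. This sum lies in $\n$ for arbitrary $x_b\in\n$, by induction on $n=|B|$. Indeed, for $n\geq2$ it vanishes at $u_b=\infty$, and its poles in $u_b$ are simple. The residue at $u_b=u_{b'}$ is the same sum for $B\setminus\{b\}$ with $x_{b'}$ replaced by $[x_b,x_{b'}]$. Since the weight of $B$ is not a root, the factor is zero.
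\end{proof}

For a word $F=f_{i_1}\cdots f_{i_m}$, let $\oint_F$ denote $(2\pi\ii)^{-m}$ times the integral over nested circles $|t_1|>\dots>|t_m|$, where $t_a$ has colour $i_a$. We extend this notation linearly to $F\in\widetilde U_\nu$.

\begin{Th}[{\cite[Section 7]{SV91}; see also \cite{FMTV00}}]\label{Th:SV}
Let $\eta_1,\dots,\eta_n\in\hh^*$, let $w_1,\dots,w_n\in\CC$ be distinct, and let $F\in\widetilde U_\nu$. Put
$$X=\oint_F\Phi\prod_{a,l}(t_a-w_l)^{-(\eta_l,\alpha_{i_a})}\sum_{B_1\sqcup\dots\sqcup B_n}\omega_{B_1}(t-w_1)v_{\eta_1}\otimes\dots\otimes\omega_{B_n}(t-w_n)v_{\eta_n}\,dt,$$
where the sum is over the decompositions of the set of variables. Assume that the circles avoid the points $w_l$ and that the integrand is single valued on them. Then the vector $X\in M(\eta_1)\otimes\dots\otimes M(\eta_n)$ is killed by all $e_i$, and
$$\frac{\partial X}{\partial w_l}=\sum_{l'\ne l}\frac{\Omega_{ll'}-(\eta_l,\eta_{l'})}{w_l-w_{l'}}\,X,$$
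where $\Omega$ is the Casimir tensor of the form $(\ ,\ )$.
\end{Th}

\subsection{Screening operators}
Fix an integer $r\ge1$. For $n\in\Z$ let $\mathcal F_n$ be a copy of $\CC[x_1,x_2,\dots]$ with unit $1_n$. Define $S:\mathcal F_n\to\mathcal F_{n-2}$ by
$$S\phi=\Res_s\ s^{-rn}\exp\Bigl(\sum_{j\ge1}x_js^j\Bigr)\,\phi\bigl(x_j-2rs^{-j}/j\bigr).$$
Here $\mathcal F_n$ is the Fock module of momentum $-n\alpha/2$, where $(\alpha,\alpha)=2r$, and $S$ is the zero mode of the vertex operator $e^\alpha$.

\begin{Pro}\label{Pro:Fock}
For $n\ge0$ the map $S^n:\mathcal F_n\to\mathcal F_{-n}$ is injective.
\end{Pro}

\begin{proof}
If $r=1$, then $S$ is the raising operator of a locally finite action of $\mathfrak{sl}_2$ in which $\mathcal F_n$ has weight $-n$ \cite{FK80}. Only this case is needed for simply laced $\g$.

If $r\ge2$, then $S$ commutes with a Virasoro algebra of central charge $13-6r-6/r$. We use two facts from the structure theory of Feigin and Fuchs \cite{FF90} (see also \cite{AM08} and \cite[Section 2]{NT09}). Every nonzero Virasoro submodule of $\mathcal F_n$, $n\geq 0$, contains one of the singular vectors $S^j1_{n+2j}$, $j\ge0$, which generate its socle. Also, $S^{n'}1_{n'}\ne0$ for all $n'\ge0$. Since $n+j\le n+2j$, the submodule $\ker S^n$ contains none of these singular vectors.
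\end{proof}

\section{The residue map}\label{Sec:residue}

In this section and the next we fix $\nu\in\widehat Q_+$ of height $m\ge1$, and $\lambda\in\hh^*$ is arbitrary. Put
$$N=3m+3,\qquad D=c_\nu(0)+Nm,\qquad \lambda^*=-\lambda-N\xi,\qquad E_\gamma=(N\xi-2\rho,\gamma).$$
Since $N\ge(\alpha_i,\alpha_i)$ for all $i$, every positive root $\gamma$ satisfies
\begin{equation}\label{eq:star}
(\lambda+\rho,\gamma)+(\lambda^*+\rho,\gamma)=-E_\gamma\in\Z_{\le0}.
\end{equation}
The function
$$\psi_i(t)=t^N(1-t^{-1})^{(\lambda,\alpha_i)+N}=t^{-(\lambda,\alpha_i)}(t-1)^{-(\lambda^*,\alpha_i)}$$
is holomorphic on $\CC\setminus[0,1]$. Formula \eqref{eq:Psi} reads
$$\Psi_\lambda(F)=\oint_F\Phi\,\omega\prod_a\psi_{i_a}(t_a)\,dt,\qquad F\in\widetilde U_\nu,$$
with all circles surrounding $[0,1]$.

\begin{Lem}\label{Lem:deg}
$\Psi_\lambda(F)$ is a polynomial in $\lambda$ of degree at most $D$.
\end{Lem}

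\begin{proof}
The function $\Phi\,\omega\prod t_a^N$ is homogeneous of degree $D-m$. So only the terms of total degree $D$ in the $t_a^{-1}$ of $\prod(1-t_a^{-1})^{(\lambda,\alpha_{i_a})+N}$ contribute. Their coefficients are, up to sign, products of binomial coefficients of total degree $D$ in $\lambda$.
\end{proof}

\subsection{Integrals over arcs}
Put $u=t/(1-t)$. For $|\theta|<\pi$ let $\Gamma_\theta$ be the circular arc $\arg u=\theta$, oriented from $t=0$ to $t=1$. Let $\psi_i^\circ(t)=t^{-(\lambda,\alpha_i)}(1-t)^{-(\lambda^*,\alpha_i)}$, with principal branches. For $\lambda$ close to $-N\xi/2$ define $I_\lambda:\widetilde U_\nu\to U_\nu$ by
$$I_\lambda(f_{i_1}\cdots f_{i_m})=\int_{\Gamma_{\theta_1}\times\dots\times\Gamma_{\theta_m}}\Phi\,\omega\prod_a\psi^\circ_{i_a}(t_a)\,dt,\qquad\theta_1<\dots<\theta_m.$$

The following estimate controls the endpoints. Put $\epsilon_a=|t_a(1-t_a)|$. Suppose that the $t_a$ are bounded and that $|u_a-u_b|\ge c\max(|u_a|,|u_b|)$ for $a\neq b$, with a fixed $c>0$. Then
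$$|t_a-t_b|\ge c\max\bigl(|t_a(1-t_b)|,|t_b(1-t_a)|\bigr)\ge c'\max(\epsilon_a,\epsilon_b).$$
Hence $\omega=O(\prod\epsilon_a^{-1})$ and $\Phi=O(\prod\epsilon_a^{-3(m-1)/2})$. Also $\psi_{i_a}(t_a)$ and $\psi^\circ_{i_a}(t_a)$ are $O(\epsilon_a^{(N-1)/2})$. So the integrand is $O(\prod\epsilon_a)$. In particular $I_\lambda$ converges, and by Cauchy's theorem it does not depend on the choice of the angles.

\begin{Lem}\label{Lem:Serre}
$I_\lambda$ vanishes on the ideal of the Serre relations.
\end{Lem}

\begin{proof}
Consider $G\,(\operatorname{ad}f_i)^n(f_j)\,G'$, where $G,G'$ are words, $i\ne j$ and $n=1-\langle\alpha_j,\alpha_i^\vee\rangle$. In its integral the variable $s$ belonging to $f_j$ runs over one arc. Each of the $n$ variables belonging to $f_i$ runs over the difference of two arcs, one on each side of the arc of $s$. These closed contours are nested, and the arcs belonging to $G$ and $G'$ lie outside them.

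Fix all other variables and shrink these $n$ contours, starting from the innermost, to nested circles about $s$ with radii proportional to $\tau$. The weight $\beta=n\alpha_i+\alpha_j$ is not a root and $c_\beta(0)=0$. Hence $\Phi=O(1)$, and $\omega=O(\tau^{1-n})$ by Lemma \ref{Lem:omega}. The $n$-fold integral is therefore $O(\tau)$. It does not depend on $\tau$, so it is zero.
\end{proof}

Put $\sigma_\beta=e^{2\pi\ii(\lambda,\beta)}$. Define a left action $\star$ of $\widetilde U$ on itself by $f_i\star G=f_iG-\sigma_{\alpha_i}Gf_i$. Left and right multiplications commute, so
\begin{equation}\label{eq:act}
x\star G=xG-\sigma_\beta Gx\qquad\text{for every Lie element $x$ of weight $-\beta$.}
\end{equation}
In particular $\star$ descends to an action of $U$ on $U$.

\begin{Pro}\label{Pro:factor}
For $\lambda$ close to $-N\xi/2$ we have
\begin{equation}\label{eq:factor}
\Psi_\lambda(F)=(2\pi\ii)^{-m}e^{\pi\ii(\lambda^*,\nu)}\,I_\lambda(F\star1).
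\end{equation}
Consequently $\Psi_\lambda$ descends to an endomorphism of $U_\nu$ for every $\lambda$.
\end{Pro}

\begin{proof}
Let $F$ be a word and choose $\pi>\theta_1>\dots>\theta_m>0$. Deform the $a$-th circle so that it follows $\Gamma_{-\theta_a}$ and $\Gamma_{\theta_a}$, and goes around $0$ and $1$ along $|u|=2^{-a}\varepsilon$ and $|u|=2^a/\varepsilon$. By the estimate above we may let $\varepsilon\to0$. The contour becomes $\Gamma_{-\theta_a}-\Gamma_{\theta_a}$.

We have $\psi_i=e^{\pi\ii(\lambda^*,\alpha_i)}\psi_i^\circ$ in the lower half plane and $\psi_i=\sigma_{\alpha_i}e^{\pi\ii(\lambda^*,\alpha_i)}\psi_i^\circ$ in the upper one. The arc $\Gamma_{-\theta_a}$ lies below the arcs of all later variables, and $\Gamma_{\theta_a}$ lies above them. This is the recursion that defines $F\star1$, and \eqref{eq:factor} follows. The last assertion follows from Lemmas \ref{Lem:Serre} and \ref{Lem:deg}.
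\end{proof}

\begin{Lem}\label{Lem:poles}
$I_\lambda$ extends meromorphically to $\hh^*$. The order of its pole along an affine hyperplane $H$ is at most
$$\#\{\beta>0\mid c_\beta(\lambda)\in\Z_{\le0}\text{ for all }\lambda\in H\}+\#\{\beta>0\mid c_\beta(\lambda^*)\in\Z_{<0}\text{ for all }\lambda\in H\},$$
where $\beta$ runs over $\widehat Q_+\setminus\{0\}$.
\end{Lem}

\begin{proof}
Split the domain of integration into sectors. After renumbering the variables, a sector has the form
$$|u_1|\le\dots\le|u_n|\le1\le|u_{n+1}|\le\dots\le|u_m|.$$
Parametrize it by $x\in[0,1]^m$, putting $|u_a|=x_a\cdots x_n$ for $a\le n$ and $|u_a|^{-1}=x_{n+1}\cdots x_a$ for $a>n$. Let $B_l=\{1,\dots,l\}$ for $l\le n$ and $B_l=\{l,\dots,m\}$ for $l>n$. Let $\nu_l$ be the weight of $B_l$.

The angles of the arcs are distinct. So each of $t_a$, $1-t_a$ and $t_a-t_b$ is a monomial in $x$ times an analytic function without zeros on the cube. The monomial for $t_a-t_b$ is the product of the $x_l$ with $a,b\in B_l$. The denominator of a term of $\omega$ contains $x_l$ at most $|B_l|$ times if $l\le n$, and at most $|B_l|-1$ times if $l>n$. The Jacobian contributes $\prod x_l^{|B_l|-1}$. Thus the integrand is
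$$A(x,\lambda)\prod_{l\le n}x_l^{c_{\nu_l}(\lambda)-1}\prod_{l>n}x_l^{c_{\nu_l}(\lambda^*)}\,dx,$$
with $A$ analytic in $x$ and entire in $\lambda$. Integration by parts shows that its integral is an entire function times
$$\prod_{l\le n}\Gamma\bigl(c_{\nu_l}(\lambda)\bigr)\prod_{l>n}\Gamma\bigl(c_{\nu_l}(\lambda^*)+1\bigr).$$
Within each of the two products the weights $\nu_l$ are distinct. This gives the bound.
\end{proof}

By analytic continuation, \eqref{eq:factor} is an identity of meromorphic functions on $\hh^*$.

\subsection{Divisibility}
For a positive root $\gamma$ and an integer $a\ge1$ put
$$\pi_{\gamma,a}(\lambda)=\prod_{n=-E_\gamma-ar_\gamma}^{ar_\gamma-1}\bigl((\lambda+\rho,\gamma)-n\bigr).$$
This polynomial has degree $E_\gamma+a(\gamma,\gamma)$. By \eqref{eq:star} it vanishes exactly when
\begin{equation}\label{eq:zeros}
(\lambda,\gamma)\in\Z,\qquad(\lambda+\rho,\gamma)<ar_\gamma,\qquad(\lambda^*+\rho,\gamma)\le ar_\gamma.
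\end{equation}

\begin{Pro}\label{Pro:div}
Let $\gamma_1,\dots,\gamma_j$ be pairwise proportional positive roots, let $x_a\in\n$ have weight $-\gamma_a$, and let $F\in U_{\nu-\gamma_1-\dots-\gamma_j}$. Then the polynomial $\Psi_\lambda(Fx_1\cdots x_j)$ is divisible by $\prod_{a=1}^j\pi_{\gamma_a,a}(\lambda)$.
\end{Pro}

\begin{proof}
The elements $x_a$ commute. By \eqref{eq:act} and \eqref{eq:factor}, $\Psi_\lambda(Fx_1\cdots x_j)$ equals
$$\prod_{a=1}^j(1-\sigma_{\gamma_a})\cdot I_\lambda\bigl(F\star(x_1\cdots x_j)\bigr)$$
up to a nowhere vanishing entire factor. The argument of $I_\lambda$ is entire in $\lambda$. Let $H$ be a hyperplane on which $\prod\pi_{\gamma_a,a}$ vanishes. The functions $c_\beta(\lambda)$ and $c_\beta(\lambda^*)$ are constant on $H$ only if $\beta$ is proportional to $\gamma_1$.

\textbf{Case I:} all $\gamma_a$ equal a real root $\gamma$. Put $r=r_\gamma$, and let $n$ and $n^*$ be the integer values of $(\lambda+\rho,\gamma)$ and $(\lambda^*+\rho,\gamma)$ on $H$. There $c_{a\gamma}(\lambda)=a(ar-n)$ and $c_{a\gamma}(\lambda^*)=a(ar-n^*)$. By Lemma \ref{Lem:poles} the order of the pole of $I_\lambda$ along $H$ is at most
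$$e=\#\{a\ge1\mid ar\le n\}+\#\{a\ge1\mid ar<n^*\}.$$
One of the two sets is empty, because $n+n^*\le0$. By \eqref{eq:zeros}, $\pi_{\gamma,a}$ therefore vanishes on $H$ if and only if $a>e$. So the product vanishes on $H$ to order $j-e$. Since $(1-\sigma_\gamma)^j$ vanishes to order $j$, the claim follows.

\textbf{Case II:} the $\gamma_a$ are imaginary. On $H$ we have $(\lambda+\rho,\delta)<0$ and $(\lambda^*+\rho,\delta)\le0$. Hence $c_{a\delta}(\lambda)>0$ and $c_{a\delta}(\lambda^*)\ge0$ for $a\geq1$, and $I_\lambda$ has no pole along $H$. If $\pi_{\gamma_a,a}$ vanishes on $H$, it does so to first order, and $1-\sigma_{\gamma_a}$ vanishes on $H$ too.
\end{proof}

\section{The determinant of the residue map}\label{Sec:det}

\subsection{Duality}
Let $X_\lambda(F)\in M(\lambda)\otimes M(\lambda^*)$ be the vector of Theorem \ref{Th:SV} for the points $0,1$ and the weights $\lambda,\lambda^*$, with all circles surrounding $[0,1]$. Its two extreme components are
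$$\Psi_\lambda(F)v_\lambda\otimes v_{\lambda^*}\qquad\text{and}\qquad\pm\,v_\lambda\otimes\Psi_{\lambda^*}(F)v_{\lambda^*}.$$
The second expression is obtained by the substitution $t\mapsto1-t$, and its sign depends only on $\nu$.

\begin{Lem}\label{Lem:dual}
Suppose that $\lambda$ satisfies \eqref{eq:dom}, and let $V\neq0$ be a quotient of $M(\lambda)$. If $\Psi_\lambda(F)v_\lambda=0$ in $V$, then the image of $X_\lambda(F)$ in $V\otimes M(\lambda^*)$ is zero. In particular $\Psi_{\lambda^*}(F)=0$.
\end{Lem}

\begin{proof}
By \eqref{eq:dom} and \eqref{eq:star}, $(\lambda^*+\rho,\gamma)\notin\Z_{\ge0}$ for all positive roots $\gamma$. So $M(\lambda^*)$ is simple. Write the image of $X_\lambda(F)$ as $\sum Y_\beta$ with $Y_\beta\in V\otimes M(\lambda^*)_{\lambda^*-\beta}$. Suppose that it is nonzero, and take a minimal $\beta$ with $Y_\beta\ne0$. Since all $e_i$ kill the sum, $(1\otimes e_i)Y_\beta=0$ for all $i$. This forces $\beta=0$, but $Y_0=0$ by assumption.
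\end{proof}

\subsection{Injectivity at one weight}
Fix a dominant integral weight $\eta$ with $\langle\eta,\alpha_i^\vee\rangle\ge m$ for all $i$. Then $U_\nu\simeq L(\eta)_{\eta-\nu}$. Introduce variables $x_{i,j}$, $j\ge1$, and put $g_i(t)=\exp\sum_jx_{i,j}t^j$. For a homogeneous $F\in\widetilde U$ of any weight set
$$\phi_F=\oint_F\Phi\prod_at_a^{-(\eta,\alpha_{i_a})}g_{i_a}(t_a)\,dt.$$
By homogeneity only one degree of the power series $\prod g_{i_a}(t_a)$ contributes. So $\phi_F$ is a polynomial in the $x_{i,j}$.

\begin{Lem}\label{Lem:faithful}
If $\phi_F=0$, then $Fv_\eta=0$ in $L(\eta)$.
\end{Lem}

\begin{proof}
Let $F$ have weight $-\beta$. Expanding $\Phi$ in the outermost variable $s$ gives
\begin{equation}\label{eq:rec}
\phi_{f_iF}=\pm\Res_s\ s^{-(\eta-\beta,\alpha_i)}g_i(s)\,\phi_F\bigl(x_{i',j}-(\alpha_i,\alpha_{i'})s^{-j}/j\bigr),
\end{equation}
where the sign depends only on $i$ and $\beta$. Hence the homogeneous $F$ with $\phi_F=0$ span a left ideal. This ideal contains the ideal of the Serre relations, by the argument of Lemma \ref{Lem:Serre} with $\omega$ omitted. It contains $f_i^{\langle\eta,\alpha_i^\vee\rangle+1}$, because for this word $\Phi\prod t_a^{-(\eta,\alpha_i)}$ has degree $0$. It is therefore the preimage of a graded $\n$-submodule $R\subset L(\eta)$, and $v_\eta\notin R$.

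Fix $i$. For $i'\neq i$ replace $x_{i',j}$ by $x_{i',j}-\frac{(\alpha_i,\alpha_{i'})}{(\alpha_i,\alpha_i)}x_{i,j}$. The new variables are not shifted in \eqref{eq:rec}. So \eqref{eq:rec} becomes the operator $\pm S$ in the variables $x_{i,j}$, with $r=r_{\alpha_i}$ and $n=\langle\eta-\beta,\alpha_i^\vee\rangle$. By Proposition \ref{Pro:Fock},
\begin{equation}\label{eq:HL}
\text{if $w\in L(\eta)$ has $\alpha_i^\vee$-weight $n\ge0$ and $f_i^nw\in R$, then $w\in R$.}
\end{equation}

Let $w\in R$ be a nonzero weight vector, of $\alpha_i^\vee$-weight $n$. Write $w=\sum_{a=0}^Af_i^aw_a$, where $e_iw_a=0$ and $f_i^Aw_A\ne0$. Then $n+A\ge0$ and $f_i^{n+A}w=f_i^{n+2A}w_A$. So $w_A\in R$ by \eqref{eq:HL}. By induction all terms $f_i^aw_a$ and $e_if_i^aw_a$ lie in $R$. Thus $R$ is stable under every $e_i$. It is a proper $\gh$-submodule of $L(\eta)$, so $R=0$.
\end{proof}

\begin{Pro}\label{Pro:inj}
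For $\lambda=\eta-\xi$ the map $\Psi_\lambda$ is injective on $U_\nu$.
\end{Pro}

\begin{proof}
Let $F\in\widetilde U_\nu$ and $\Psi_\lambda(F)=0$. The weight $\lambda$ satisfies \eqref{eq:dom}, so $X_\lambda(F)=0$ by Lemma \ref{Lem:dual}.

Choose any $n\geq2$, colours $j_3,\dots,j_n$, and distinct points $w_3,\dots,w_n$ outside the circles of integration. Choose weights $\eta_l$ with $(\eta_l,\alpha_i)=-\delta_{i,j_l}$ for $l\geq3$. Let $X(\tau)$ be the vector of Theorem \ref{Th:SV} for the points $0,\tau,w_3,\dots,w_n$ and the weights $\lambda,\lambda^*,\eta_3,\dots,\eta_n$. All exponents are integers, and $X(\tau)$ is holomorphic for $|\tau|\le1$.

Shrink the circles by the factor $|\tau|$ and substitute $t\mapsto\tau t$. The terms with $B_3=\dots=B_n=\emptyset$ give $\tau^D$ times a multiple of $X_\lambda(F)\otimes v_{\eta_3}\otimes\dots\otimes v_{\eta_n}$, up to $O(\tau^{D+1})$. If $l\ge3$ and $B_l\ne\emptyset$, then $\omega_{B_l}(\tau t-w_l)=O(\tau^{1-|B_l|})$. So all other terms are $O(\tau^{D+1})$. Hence $X(\tau)=O(\tau^{D+1})$.

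On the other hand, the KZ equation gives
$$\tau X'(\tau)=\bigl(\Omega_{12}-(\lambda,\lambda^*)+O(\tau)\bigr)X(\tau).$$
If $X\neq0$, its order of vanishing at $\tau=0$ is thus an eigenvalue of $\Omega_{12}-(\lambda,\lambda^*)$ on the weight space containing $X$. The module $M(\lambda)\otimes M(\lambda^*)$ is filtered by Verma modules $M(-N\xi-\beta)$. So these eigenvalues have the form $c_\beta(-N\xi)$ with $0\le\beta\le\nu$. For such $\beta$,
$$c_{\beta+\alpha_i}(-N\xi)-c_\beta(-N\xi)=N+(\beta,\alpha_i)>0.$$
Hence all the eigenvalues are at most $c_\nu(-N\xi)=D$. We conclude that $X=0$.

Take the component of $X(1)$ with $B_2=\dots=B_n=\emptyset$ and apply $\chi$. By Lemma \ref{Lem:omega} a),
\begin{equation}\label{eq:sym}
\oint_F\Phi\prod_at_a^{-(\eta,\alpha_{i_a})}\cdot G(t)\,Z(t)\,dt=0,
\end{equation}
where $G=\prod_a(t_a-1)^{(\lambda,\alpha_{i_a})+N}$ and $Z=\prod_{l\geq3}\prod_{a:\,i_a=j_l}(t_a-w_l)$. As $n$, $j_l$ and $w_l$ vary, the polynomials $Z$ span all polynomials that are symmetric in the variables of each colour. The factor $G$ is such a polynomial and $G(0)\ne0$. Only one degree of $GZ$ contributes to \eqref{eq:sym}, so \eqref{eq:sym} holds with $GZ$ replaced by any power series with this symmetry. In particular $\phi_F=0$. By Lemma \ref{Lem:faithful}, $F=0$ in $U_\nu$.
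\end{proof}

\subsection{The product formula}

\begin{Th}\label{Th:det}
There is a constant $C\ne0$ such that
$$\det\bigl(\Psi_\lambda:U_\nu\to U_\nu\bigr)=C\prod_{\gamma>0}\prod_{a\ge1}\pi_{\gamma,a}(\lambda)^{\mult(\gamma)P(\nu-a\gamma)}\qquad\text{for all }\lambda\in\hh^*.$$
\end{Th}

\begin{proof}
Fix a ray spanned by a positive root. Take a PBW basis of $U_\nu$ in which the root vectors belonging to this ray stand on the right. A given root vector of weight $-\gamma$ occurs at least $a$ times in exactly $P(\nu-a\gamma)$ basis elements. Note also that $\pi_{\gamma,a}$ does not depend on $a$ if $\gamma$ is imaginary. By Proposition \ref{Pro:div}, the determinant is divisible by the part of the product that belongs to this ray. The parts belonging to different rays are coprime, so the whole product divides the determinant.

The degree of the product is
$$\sum_{\gamma>0}\sum_{a\geq1}\mult(\gamma)\,(N\xi-2\rho+a\gamma,\gamma)\,P(\nu-a\gamma).$$
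By \eqref{eq:Fr} for the weight $\nu+N\xi-2\rho$, this equals $-c_\nu(\nu+N\xi-2\rho)P(\nu)=DP(\nu)$. By Lemma \ref{Lem:deg} the determinant has degree at most $DP(\nu)$. So the quotient is a constant, and it is nonzero by Proposition \ref{Pro:inj}.
\end{proof}

\section{Simple modules at principal admissible levels}\label{Sec:bases}

From now on $k$ is principal admissible and $\lambda\in Pr_k$. We regard $\Psi_\lambda$ as an operator on $U$, with $\Psi_\lambda(1)=1$, and use the notation of Section \ref{Sub:adm}.

\subsection{Explicit bases of highest weight modules}
Choose an ordered basis of root vectors in the sum of the nonintegral root spaces of $\n$. Choose also a set of homogeneous elements $b\in U(\n_\lambda)$ that gives a basis of $V_\lambda$. One can take the elements of the canonical basis that do not kill the highest weight vector; they are indexed by the crystal of $V_\lambda$ \cite{Kas91}. Let $\mathcal B(\lambda)\subset U$ be the set of products $ub$, where $u$ is an ordered monomial in the chosen root vectors. By the PBW theorem, $\mathcal B(\lambda)$ gives a basis of $U/J$.

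\begin{Th}\label{Th:main}
The map $U\to L(\lambda)$, $F\mapsto\Psi_\lambda(F)v_\lambda$, is surjective with kernel $J$. Hence $\{\Psi_\lambda(F)v_\lambda\mid F\in\mathcal B(\lambda)\}$ is a basis of $L(\lambda)$.
\end{Th}

\begin{proof}
Fix $\nu\neq0$. We first show that $\ker\Psi_{\lambda^*}\subset J_\nu$ on $U_\nu$.

Let $\mu\in\hh^*$ be a variable weight. By \eqref{eq:zeros}, \eqref{eq:dom} and \eqref{eq:star}, $\pi_{\gamma,a}(\mu)$ vanishes at $\mu=\lambda^*$ if and only if $\gamma$ is a real integral root and $a\ge m_\gamma$. The vanishing factor is then $h_\gamma(\mu)=(\mu-\lambda^*,\gamma)$. By Theorem \ref{Th:det},
$$\det\Psi_\mu=\Pi(\mu)\,\Pi'(\mu),\qquad\Pi=\prod_\gamma h_\gamma^{\,n_\gamma},\qquad n_\gamma=\sum_{a\ge m_\gamma}P(\nu-a\gamma),$$
where $\gamma$ runs over the positive real integral roots and $\Pi'(\lambda^*)\ne0$.

Let $F_1,\dots,F_s$ be a basis of $J_\nu$, and put $A(\mu)=\Psi_\mu(F_1)\wedge\dots\wedge\Psi_\mu(F_s)$. A change of this basis multiplies $A$ by a nonzero constant. Fix $\gamma$. By Lemma \ref{Lem:J} a), we may choose the basis so that it contains all PBW monomials of weight $-\nu$ that end in $f_\gamma^j$ with $j\ge m_\gamma$, for an ordering with $f_\gamma$ last. By Proposition \ref{Pro:div}, the image of such a monomial under $\Psi_\mu$ is divisible by $h_\gamma^{j-m_\gamma+1}$. Hence $h_\gamma^{n_\gamma}$ divides $A$. The $h_\gamma$ are pairwise coprime, so $A=\Pi A'$ with $A'$ polynomial.

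Let $F_{s+1},\dots,F_{P(\nu)}$ be any elements that complete $F_1,\dots,F_s$ to a basis of $U_\nu$. Then
$$A'(\mu)\wedge\Psi_\mu(F_{s+1})\wedge\dots\wedge\Psi_\mu(F_{P(\nu)})=\Pi'(\mu)\,F_1\wedge\dots\wedge F_{P(\nu)}.$$
The right side is nonzero at $\mu=\lambda^*$. Any $F\in U_\nu\setminus J_\nu$ can be taken as $F_{s+1}$, so $\Psi_{\lambda^*}(F)\ne0$ for all such $F$.

Now let $K_\nu$ be the kernel of the map $U_\nu\to L(\lambda)_{\lambda-\nu}$ in the statement. By Lemma \ref{Lem:dual}, $K_\nu\subset\ker\Psi_{\lambda^*}\subset J_\nu$. With Lemma \ref{Lem:J} b) we get
$$\dim L(\lambda)_{\lambda-\nu}\ \ge\ \dim U_\nu/K_\nu\ \ge\ \dim U_\nu/J_\nu\ =\ \dim L(\lambda)_{\lambda-\nu}.$$
So the map is surjective and $K_\nu=J_\nu$.
\end{proof}

\begin{Ex}
Let $\g=\mathfrak{sl}_3$ and $\lambda_i=(\lambda,\alpha_i)$. Suppose that $\lambda_1\notin\Z$ and $\lambda_1+\lambda_2=-1$. This occurs in the minimal orbit, for instance for $k=-3/2$ and $\lambda_1=\lambda_2=-1/2$. Then $[f_1,f_2]\in J$, although $[f_1,f_2]v_\lambda\ne0$ in $L(\lambda)$. Taking the residue at $t_1=t_2$ gives
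$$\Psi_\lambda([f_1,f_2])=\Res_s\Bigl(\frac{\psi_1'\psi_2}{s}\,f_1f_2-\Bigl(\frac{\psi_1}{s}\Bigr)'\psi_2\,f_2f_1\Bigr)=\lambda_1f_1f_2+\lambda_2f_2f_1.$$
Applied to $v_\lambda$, this is the singular vector of $M(\lambda)$ of weight $\lambda-\alpha_1-\alpha_2$.
\end{Ex}

For $\lambda=k\Lambda_0$ we have $\gh_\lambda=\g[z^q,z^{-q}]\oplus\CC K\oplus\CC d$, and $V_\lambda$ is its integrable vacuum module of level $p-h^\vee$. Fix an ordered Cartan--Weyl basis $\{x^a\}$ of $\g$ and write $x(n)=x\otimes z^n$.

\begin{Co}
The vertex algebra $V_k(\g)$ has a basis formed by the vectors
$$\Psi_{k\Lambda_0}\bigl(x^{a_1}(-n_1)\cdots x^{a_s}(-n_s)\,b\bigr)|0\rangle.$$
Here $s\geq0$, the $n_j$ are positive integers not divisible by $q$, the pairs $(n_j,a_j)$ are weakly decreasing in the lexicographic order, and $b$ runs over the canonical basis of $V_{k\Lambda_0}$. If $p=h^\vee$, then $b=1$.
\end{Co}

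\subsection{Top components}
Let $\bar L(\lambda)$ be the top component of $L(\lambda)$. It is a simple highest weight $\g$-module. As in \cite{FHR20}, it is said to be \emph{in the orbit} $\mathbb O$ if the associated variety of its annihilator is $\overline{\mathbb O}$.

\begin{Co}\label{Co:top}
Let $\bar L(\lambda)$ be in the orbit $\mathbb O$, and let $\gamma_1,\dots,\gamma_n$ be the nonintegral positive roots of $\g$. Then $n=\frac12\dim\mathbb O$, and $\bar L(\lambda)$ has the basis
$$\Psi_\lambda\bigl(f_{\gamma_1}^{a_1}\cdots f_{\gamma_n}^{a_n}\,b\bigr)v_\lambda,\qquad a_1,\dots,a_n\in\Z_{\ge0},$$
where $b$ runs over the canonical basis of the finite-dimensional simple $(\g\cap\gh_\lambda)$-module generated by the highest weight vector of $V_\lambda$.
\end{Co}

\begin{proof}
Apply Theorem \ref{Th:main} to those $\nu$ that do not involve $\alpha_0$. The basis shows that $\bar L(\lambda)$ has Gelfand--Kirillov dimension $n$. This dimension equals $\frac12\dim\mathbb O$ by \cite{Jos78}.
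\end{proof}

\subsection{Relaxed highest weight modules}
We recall the twisted localization of \cite[Section 4]{Mat00}. Let $\gamma_1,\dots,\gamma_l$ be linearly independent positive roots of $\g$ whose root vectors $f_{\gamma_i}$ commute and act injectively on a module $V$. For $\mathbf x\in\CC^l$ write formally $\mathbf f^{\mathbf x}=\prod f_{\gamma_i}^{x_i}$. The module $D^{\mathbf x}V$ consists of the symbols $\mathbf f^{\mathbf x}w$, where $w$ lies in the localization of $V$ at the $f_{\gamma_i}$. The action is
$$u\,\mathbf f^{\mathbf x}w=\mathbf f^{\mathbf x}(\mathbf f^{-\mathbf x}u\,\mathbf f^{\mathbf x})w,$$
where the conjugation is extended polynomially from integral $\mathbf x$. The annihilator of $V$ annihilates $D^{\mathbf x}V$.

Let $\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+$ be the decomposition of $\g$ or $\gh$ given by a standard parabolic subalgebra. For a simple weight $\mathfrak l$-module $T$, let $\mathcal L(T)$ be the simple quotient of the module parabolically induced from $T$. The following lemma is standard.

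\begin{Lem}\label{Lem:loc}
Suppose that the $f_{\gamma_i}$ lie in $\mathfrak l$ and act injectively on $T$, and that $D^{\mathbf x}T$ is simple. Then $D^{\mathbf x}\mathcal L(T)\simeq\mathcal L(D^{\mathbf x}T)$.
\end{Lem}

\begin{proof}
The vectors of $\mathcal L(T)$ killed by a power of $f_{\gamma_i}$ form a proper submodule. So $f_{\gamma_i}$ is injective on $\mathcal L(T)$. Conjugation by any $\mathbf f^{\mathbf y}$ maps $\mathfrak u^\pm$ into $\mathfrak u^\pm\,\CC[f_{\gamma_i}^{\pm1}]=\CC[f_{\gamma_i}^{\pm1}]\,\mathfrak u^\pm$. Hence the space of $\mathfrak u^+$-invariants of $D^{\mathbf x}\mathcal L(T)$ is $D^{\mathbf x}T$, and $\mathfrak u^-D^{\mathbf x}\mathcal L(T)=D^{\mathbf x}(\mathfrak u^-\mathcal L(T))$. The first fact shows that every nonzero submodule contains $D^{\mathbf x}T$. The second shows that $D^{\mathbf x}T$ generates the module.
\end{proof}

Put $\mathcal B(\lambda)_\nu=\mathcal B(\lambda)\cap U_\nu$, $\gamma=\gamma_1+\dots+\gamma_l$ and $\mathbf 1=(1,\dots,1)$.

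\begin{Th}\label{Th:relaxed}
Let $M$ be a simple positive energy $V_k(\g)$-module whose top component is a weight module with finite multiplicities. For a suitable Borel subalgebra of $\g$ we have $M\simeq D^{\mathbf x}L(\lambda)$ with $\lambda\in Pr_k$. For each $\nu\in\widehat Q$ the cardinality of $\mathcal B(\lambda)_{\nu+j\gamma}$ is nondecreasing and bounded in $j\geq0$. For any $j$ at which it is maximal, the vectors
$$\mathbf f^{\mathbf x-j\mathbf 1}\,\Psi_\lambda(F)v_\lambda,\qquad F\in\mathcal B(\lambda)_{\nu+j\gamma},$$
form a basis of the weight space of $M$ of weight $\lambda-\nu-\sum x_i\gamma_i$.
\end{Th}

\begin{proof}
Let $T$ be the top component of $M$. By \cite{Fer90}, $T$ is the simple quotient of a module induced from a simple cuspidal module of a Levi subalgebra. By \cite{Mat00}, that cuspidal module is a twisted localization of a simple highest weight module. Lemma \ref{Lem:loc} for $\g$ gives $T\simeq D^{\mathbf x}\bar L$, where $\bar L$ is a simple highest weight $\g$-module for a suitable Borel subalgebra.

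Since $\bar L\subset D^{-\mathbf x}T$, the annihilator of $T$ annihilates $\bar L$. So $\bar L$ is a module over Zhu's algebra of $V_k(\g)$. By \cite{Zhu96} and \cite{Ara16}, $\bar L=\bar L(\lambda)$ with $\lambda\in Pr_k$. Lemma \ref{Lem:loc} for $\gh$ now gives $M\simeq D^{\mathbf x}L(\lambda)$.

The weight space in question is the increasing union of the subspaces $\mathbf f^{\mathbf x-j\mathbf 1}L(\lambda)_{\lambda-\nu-j\gamma}$. It is finite-dimensional, because each graded piece of $M$ is a quotient of the tensor product of $T$ with a finite-dimensional $\g$-module. It remains to apply Theorem \ref{Th:main}.
\end{proof}

\end{document}
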